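\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Vector-valued linear functionals under sparsity]{Minimax and polynomial-time estimation of vector-valued linear functionals under sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $n$ independent Gaussian vectors in $\R^p$ with covariance $\sigma^2I_p$, at most $s$ of which have a non-zero mean, and we estimate the sum of the means. We prove that the minimax squared risk is of order $\sigma^2\{sp+s^2\log(1+np/s^2)\}$ for all $n$, $p$ and $s$. This closes a gap of order $p$ left open by Collier and Dalalyan. The price of not knowing $s$ is a factor of order $1+(\log n)/p$. We also construct a polynomial-time estimator that improves on group thresholding by a factor as large as $p^{1/4}$. Its rate is matched, up to logarithms, by a lower bound for low-degree polynomials and, for $s=o(\sqrt n)$, by a lower bound for all polynomial-time estimators under the bipartite planted clique conjecture.
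\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $p\ge1$, and suppose that we observe
\begin{equation}\label{model}
y_i=\theta_i+\sigma\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the vectors $\theta_i\in\R^p$ are unknown, the $\xi_i$ are i.i.d. $\mathcal N(0,I_p)$, and $\sigma>0$ is known. We regard $\theta=(\theta_1,\dots,\theta_n)$, $y$ and $\xi$ as $p\times n$ matrices. The quantity to be estimated is the vector
$$
L(\theta)=\sum_{i=1}^n\theta_i .
$$
For $s\in\{1,\dots,n\}$, let $\Theta_s$ be the set of matrices with at most $s$ non-zero columns. The benchmark for estimation on $\Theta_s$ is
$$
\psi_s^*=\inf_{\hat T}\sup_{\theta\in\Theta_s}\E_\theta\|\hat T-L(\theta)\|^2,
$$
where $\|\cdot\|$ is the Euclidean norm and $\hat T$ ranges over all estimators, possibly randomized. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

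The case $p=1$ is well understood. After the work of Cai and Low \cite{CL}, Collier, Comminges and Tsybakov \cite{CCT} proved that $\psi_s^*\asymp\sigma^2s^2\log(1+n/s^2)$. Collier, Comminges, Tsybakov and Verzelen \cite{CCTV} showed that the rate becomes $\sigma^2s^2\log(1+n(\log n)/s^2)$ when $s$ is unknown. Xie and Huang \cite{XH} extended this theory to real-valued functionals with unequal weights.

For general $p$, the problem was introduced by Collier and Dalalyan \cite{CD}, in connection with robust estimation of a mean. Their results give
\begin{equation}\label{CD}
c\{sp+s^2\log(1+n/s^2)\}\le\psi_s^*/\sigma^2\le C\min\{sp+s^2\log n,\ np\}.
\end{equation}
The upper bound requires a search over subsets of columns. Their best computable procedure, group thresholding, has rate $\sigma^2\{sp+\min(s^2\sqrt p,np)\}$ up to logarithms. They left two questions open \cite[Sections 2.4 and 2.2]{CD}. First, what is the minimax rate for $s>\sqrt n$, where the two sides of \eqref{CD} can differ by a factor of order $p$? Second, can the loss incurred by group thresholding be avoided in polynomial time? We are not aware of later progress on either question.

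Section~\ref{sec:main} answers the first question. We show that
$$
\psi_s^*\asymp\sigma^2\{sp+s^2\log(1+np/s^2)\},
$$
so that neither side of \eqref{CD} is sharp. We also find the optimal rates at a prescribed confidence level and for unknown $s$. The starting point is the main idea of \cite{CCTV}. There, a factor $\log n$ is put inside the logarithm that defines the threshold, which makes large errors polynomially unlikely. The matching lower bound uses a mixture whose chi-square divergence from pure noise is polynomially large. We replace $\log n$ by a free parameter $t$, so that these two quantities become $e^{-t}$ and $e^t$. The choice $t=p$ then pays for all directions of $\R^p$ at once.

Section~\ref{sec:poly} deals with the second question. For $\sqrt n\ll s\ll\sqrt{np}$, part of the loss can be avoided: the term $\min(s^2\sqrt p,np)$ can be replaced by $s\sqrt{np}$. The remaining loss is unavoidable for low-degree polynomials. For $s=o(\sqrt n)$ it is unavoidable, up to logarithms, for all polynomial-time estimators, provided that the bipartite planted clique conjecture holds.

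\section{Main results}\label{sec:main}

All the rates in this section are values of the function
$$
\Phi(s,t)=st+s^2\log(1+nt/s^2),\qquad s,t>0.
$$
It increases in both arguments. The ratio $\Phi(s,t)/s^2$ decreases in $s$, and $\Phi(s,t)/t$ decreases in $t$. In particular, $\Phi$ is subadditive in $t$.

To define the estimators we need a finite set of directions. Let
$$
U=\big\{z/\|z\|:\ z\in\mathbb Z^p,\ 0<\|z\|\le3\sqrt p/2\big\}.
$$
This set is symmetric, and
\begin{equation}\label{net}
|U|\le9^p,\qquad \|x\|\le2\max_{u\in U}\ip ux\quad\text{for all }x\in\R^p.
\end{equation}
Indeed, the points $z$ above satisfy $\|z\|_1\le3p/2$, so their number is at most $2^{3p/2}\sum_{z\in\mathbb Z^p}2^{-\|z\|_1}=(3\cdot2^{3/2})^p$. For a unit vector $x$, an integer point nearest to $\sqrt p\,x$ is within distance $\sqrt p/2$ of it, and hence makes an angle of at most $\pi/6$ with $x$.

Let $\eta_\tau(x)=\operatorname{sign}(x)(|x|-\tau)_+$. For $t\ge p$, we estimate each projection $\ip u{L(\theta)}$ by
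\begin{equation}\label{tau}
F(u)=\sum_{i=1}^n\eta_{\sigma\tau}(\ip u{y_i}),\qquad\text{where}\quad\tau^2=\frac ts+2\log\Big(1+\frac{nt}{s^2}\Big).
\end{equation}
These values are combined in the way that is customary in robust mean estimation, see \cite{DK}:
\begin{equation}\label{est}
\hat L_{s,t}\in\operatorname*{argmin}_{z\in\R^p}\ \max_{u\in U}|F(u)-\ip uz|,
\end{equation}
with ties broken lexicographically.

\begin{theorem}\label{th:minimax}
Let $s\in\{1,\dots,n\}$.

(i) We have
$$
c\sigma^2\Phi(s,p)\le\psi^*_s\le\sup_{\theta\in\Theta_s}\E_\theta\|\hat L_{s,p}-L(\theta)\|^2\le C\sigma^2\Phi(s,p).
$$

(ii) Let $0<\delta\le1/16$ and $t=p+\log(1/\delta)$. Then
$$
\sup_{\theta\in\Theta_s}\PP_\theta\big(\|\hat L_{s,t}-L(\theta)\|^2>C\sigma^2\Phi(s,t)\big)\le\delta,
$$
whereas every estimator $\hat T$ satisfies $\sup_{\theta\in\Theta_s}\PP_\theta\big(\|\hat T-L(\theta)\|^2\ge c\sigma^2\Phi(s,t)\big)>\delta$.
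\end{theorem}

The plain sum $\sum_iy_i$ has risk $\sigma^2np$. By Theorem~\ref{th:minimax}, sparsity improves on this order if and only if $s=o(\min(n,\sqrt{np}))$.

We remove the dependence on $s$ by Lepski's method \cite{Lepski}, as in \cite{CCTV,CD}. Given estimators $T_1,\dots,T_n$ and numbers $0<r_1\le\dots\le r_n$, put
\begin{equation}\label{lepski}
\hat s=\min\big\{s\in\{1,\dots,n\}:\ \|T_s-T_{s'}\|\le2r_{s'}\text{ for all }s'>s\big\}.
\end{equation}
Let $\hat L$ be the estimator $T_{\hat s}$ obtained from
$$
T_s=\hat L_{s,\,p+\log n}\ \ (s<n),\qquad T_n=\sum_{i=1}^ny_i,\qquad r_s=54\,\sigma\sqrt{\Phi(s,p+\log n)}.
$$

\begin{theorem}\label{th:adapt}
For every $s\in\{1,\dots,n\}$,
$$
\sup_{\theta\in\Theta_s}\E_\theta\|\hat L-L(\theta)\|^2\le C\sigma^2\Phi(s,p+\log n).
$$
\end{theorem}

When $p\ge\log n$ this is the minimax rate. When $p<\log n$, the risk of $\hat L$ at $\theta=0$ is at most $C\sigma^2\log n$, and any substantial gain over $\hat L$ turns this logarithm into a power of $n$. The precise statement extends \cite[Theorem~2]{CCTV}.

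\begin{theorem}\label{th:adaptlow}
There is an absolute constant $c_0>0$ with the following property. If an estimator $\hat T$ satisfies
$$
\sup_{\theta\in\Theta_s}\E_\theta\|\hat T-L(\theta)\|^2\le c_0\sigma^2\Phi(s,p+\log n)
$$
for at least one $s\in\{1,\dots,n\}$, then $p<\log n$ and $\E_0\|\hat T\|^2\ge\sigma^2n^{1/4}/384$.
\end{theorem}

\begin{corollary}\label{cor}
We have
$$
\inf_{\hat T}\ \max_{1\le s\le n}\ \sup_{\theta\in\Theta_s}\frac{\E_\theta\|\hat T-L(\theta)\|^2}{\psi_s^*}\asymp1+\frac{\log n}p .
$$
\end{corollary}

Thus the cost of adaptation found in \cite{CCTV} disappears as soon as the dimension is of order $\log n$.

\section{Estimation in polynomial time}\label{sec:poly}

We count operations on real numbers, and we treat Gaussian sampling and the diagonalization of a symmetric matrix as having polynomial cost. Problem \eqref{est} is a linear program with at most $2\cdot9^p$ constraints. Hence, for $p\le\log n$, all the optimal rates of Section~\ref{sec:main} are attained in polynomial time. For $p\ge\log n$ we aim at the rate
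$$
\Psi(s)=sp+\min\Big\{np,\ s^2\sqrt{p\log(1+n/s^2)}\Big\}.
$$
Note that $\Psi(s)\asymp sp+s\sqrt{np}$ for $\sqrt n\le s\le\sqrt{np}$, and that $\Psi(s)\asymp np$ if $s\ge\sqrt{np}$ or $s=n$.

In the latter two cases we set $\tilde L_s=\sum_iy_i$. Otherwise, we first clone the sample, cf. \cite{Nem}. Draw two independent copies $\xi',\xi''$ of $\xi$, take a $3\times3$ orthogonal matrix $O$ with first column $(1,1,1)^\top/\sqrt3$, and put
$$
y^{(j)}=\sqrt3\,(O_{j1}y+\sigma O_{j2}\xi'+\sigma O_{j3}\xi''),\qquad j=1,2,3.
$$
These three samples are independent and follow \eqref{model} with noise level $\bar\sigma=\sqrt3\sigma$. We write $\ell=\log(1+n/s^2)$ and proceed in four steps.

\smallskip
\emph{Step 1.} If $s<\sqrt n$, let
$$
J=\big\{i:\ \|y_i^{(1)}\|^2>\bar\sigma^2(p+2\sqrt{p\ell}+2\ell)\big\}.
$$
Otherwise let $J=\{1,\dots,n\}$. Set $m=|J|$ and $h=\sqrt{mp}+p$.

\emph{Step 2.} Among the vectors $w\in[0,1]^J$ with $\sum_iw_i\le s$, find one that minimizes, to within $\bar\sigma^2$, the largest eigenvalue of
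$$
\sum_{i\in J}(1-w_i)\,y_i^{(2)}(y_i^{(2)})^\top .
$$

\emph{Step 3.} Let $\Pi$ be the orthogonal projector on the span of the eigenvectors of
$$
M=\sum_{i\in J}w_i\,y_i^{(2)}(y_i^{(2)})^\top\one\{\|y^{(2)}_i\|^2\le25\bar\sigma^2p\}
$$
whose eigenvalues exceed $\bar\sigma^2h$.

\emph{Step 4.} If $\operatorname{rank}\Pi>\log n$, let $T_\Pi=\sum_{i\in J}\Pi y^{(3)}_i$. Otherwise, let $T_\Pi$ be the estimator \eqref{est} with $t=p$, computed within the range of $\Pi$ from $\Pi y_1^{(3)},\dots,\Pi y_n^{(3)}$ and the noise level $\bar\sigma$ (with $T_\Pi=0$ if $\Pi=0$). Output
$$
\tilde L_s=T_\Pi+(I_p-\Pi)\sum_{i\in J}w_iy_i^{(3)}.
$$

Step 2 is a semidefinite program, and Step 4 uses \eqref{est} only in dimension at most $\log n$. So $\tilde L_s$ is computable in polynomial time. Step 1 is group thresholding at a level that lets about $s^2$ null columns through. The weights of Step 2 come from algorithmic robust statistics \cite{DKKLMS1}, and the idea of treating a few bad directions separately comes from \cite{DKKLMS2}. Here the bad directions are those in which the weights may have fitted the noise, and Step 3 reads them off the data.

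Finally, let $\tilde L$ be the estimator selected by \eqref{lepski} from $T_s=\tilde L_s$ and $r_s=C_0\sigma\sqrt{\Psi(s)}$, where $C_0$ is a sufficiently large absolute constant. It does not depend on $s$.

\begin{theorem}\label{th:poly}
Let $p\ge\log n$. For every $s\in\{1,\dots,n\}$,
$$
\sup_{\theta\in\Theta_s}\E_\theta\|\tilde L-L(\theta)\|^2\le C\sigma^2\Psi(s).
$$
\end{theorem}

If $p\ge n$, then $\Psi(s)\le2sp$ and $\tilde L$ is minimax rate optimal for all $s$. For an example with $p<n$, take $\sigma=1$, $p=n^{1/2}$ and $s=n^{5/8}$. The lower bound in \eqref{CD} is then of order $n^{9/8}$, while the minimax risk is of order $n^{10/8}\log n$. The risk of $\tilde L$ is $O(n^{11/8})$. By \cite[Proposition~1]{CD}, group hard thresholding has maximal risk at least $cn^{12/8}$ whatever the threshold.

We now turn to the gap between $\Psi(s)$ and $\Phi(s,p)$, using first the low-degree framework of Schramm and Wein \cite{SchW}. Fix a partition of $\{1,\dots,n\}$ into blocks $B_1,\dots,B_s$, each of size at least
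\begin{equation}\label{N}
N=\lfloor n/s\rfloor\ge n/(2s).
\end{equation}
For $\lambda>0$, define a prior $\pi_\lambda$ on $\Theta_s$ as follows. The vector $v\in\R^p$ has i.i.d. coordinates equal to $-1,0,1$ with probabilities $1/4,1/2,1/4$. Independently of $v$ and of the other blocks, each block is empty with probability $1/2$, and otherwise contains one uniformly chosen active index. We set $\theta_i=\sigma\lambda v$ for active $i$, and $\theta_i=0$ for all other $i$.

\begin{theorem}\label{th:lowdeg}
Let $D\ge1$ be an integer, let $s\in\{1,\dots,n\}$, and set
$$
\ell_D=\frac1D\log\Big(1+\frac{nD}{s^2}\Big),\qquad\lambda^2=\frac1{2000}\min\big\{\ell_D,\sqrt{\ell_D/p}\big\}.
$$
If the coordinates of $\hat T$ are polynomials of degree at most $D$ in the entries of $y$, then
$$
\int\E_\theta\|\hat T-L(\theta)\|^2\,\pi_\lambda(d\theta)\ge\frac{\sigma^2\lambda^2ps^2}{16}=\frac{\sigma^2s^2}{32000}\min\big\{p\ell_D,\sqrt{p\ell_D}\big\}.
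$$
\end{theorem}

Under $\pi_\lambda$ the zero estimator has risk at most $\sigma^2\lambda^2ps^2/4$, so no polynomial of degree $D$ improves on it by more than a factor of $4$. To compare with $\Psi$, observe that $p\ell_D<1$ implies $\min\{np,s^2\sqrt{p\ell_D}\}\le\min\{np,s^2\}\le2\Phi(s,p)$. The larger of the lower bounds of Theorems~\ref{th:minimax} and~\ref{th:lowdeg} is therefore always at least
$$
c\sigma^2\big(sp+\min\{np,\ s^2\sqrt{p\ell_D}\}\big).
$$
For $s\ge\sqrt{nD}$ we have $\ell_D\ge\ell/2$, and this matches Theorem~\ref{th:poly} up to an absolute constant. For all $s$ we have $\ell_D\ge\ell/D$, and it matches up to a factor $\sqrt D$.

Degree $D$ of logarithmic order is commonly used as a proxy for polynomial time. This proxy is not a theorem, and it fails in some models \cite{JV}. Moreover, $\tilde L$ is not itself a polynomial. For $s=o(\sqrt n)$ we can supplement Theorem~\ref{th:lowdeg} by a reduction that covers all algorithms. In the bipartite planted clique problem one observes a matrix in $\{0,1\}^{p\times n}$. Under the null hypothesis it is uniformly distributed. Under the alternative, a uniformly chosen $k\times s$ submatrix is overwritten with ones.

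\begin{proposition}\label{prop:clique}
Let $1\le k\le p$, and suppose that
$$
\sup_{\theta\in\Theta_s}\E_\theta\|\hat T-L(\theta)\|^2\le\frac{\sigma^2s^2k}{3072\log(np)}.
$$
Then the bipartite planted clique problem admits a test whose two error probabilities add up to at most $1/2$. The test evaluates $\hat T$ once and uses $O(np)$ further operations on average.
\end{proposition}

The bipartite planted clique conjecture \cite{BB} asserts that no polynomial-time test has a sum of errors bounded away from $1$ when $p$ and $n$ are polynomially related, $k=o(\sqrt p)$ and $s=o(\sqrt n)$. If it holds, no polynomial-time estimator has maximal risk $o(\sigma^2s^2\sqrt p/\log n)$ in this range. For $s>\sqrt n$ we do not have a reduction that matches $\Psi(s)$.

\section{Proofs of the upper bounds}

We write $L$ for $L(\theta)$ and $S$ for $\{i:\theta_i\ne0\}$. Three standard facts will be used. Let $g,g_1,\dots,g_k$ be i.i.d. $\mathcal N(0,I_d)$. By Gaussian concentration,
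\begin{equation}\label{G1}
\PP(\|g\|>5\sqrt t)\le e^{-8t}\qquad\text{for all }t\ge d.
\end{equation}
By \cite[Lemma~1]{LM}, for all $x>0$,
\begin{equation}\label{G2}
\PP\big(\|g\|^2\ge d+2\sqrt{dx}+2x\big)\le e^{-x},\qquad\PP\big(\|g\|^2\le d-2\sqrt{dx}\big)\le e^{-x}.
\end{equation}
By \cite[Theorem~II.13]{DS}, with probability at least $1-2e^{-8d}$, the quantity $(\sum_i\ip u{g_i}^2)^{1/2}$ is within $5\sqrt d$ of $\sqrt k$ for all unit vectors $u$. On this event, for all such $u$,
\begin{equation}\label{G3}
k-10\sqrt{kd}\le\sum_{i=1}^k\ip u{g_i}^2\le k+10\sqrt{kd}+25d.
\end{equation}

\subsection{Proofs of the upper bounds in Theorem~\ref{th:minimax} and of Theorem~\ref{th:adapt}}
We rely on two lemmas, proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:dev}
For all $t\ge p$, $x\ge0$ and $\theta\in\Theta_s$,
$$
\PP_\theta\Big(\|\hat L_{s,t}-L\|>6(4+x)\sigma\sqrt{\Phi(s,t)}\Big)\le e^{-xt}.
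$$
\end{lemma}

\begin{lemma}\label{lem:select}
In \eqref{lepski}, suppose that $T_n=\sum_iy_i$, that $\sigma\sqrt{np}\le r_n\le nr_1$, and that
\begin{equation}\label{hyp}
\sup_{\theta\in\Theta_s}\PP_\theta(\|T_s-L\|>r_s)\le10n^{-5},\qquad s=1,\dots,n.
\end{equation}
Then $\sup_{\theta\in\Theta_s}\E_\theta\|T_{\hat s}-L\|^2\le Cr_s^2$ for all $s$.
\end{lemma}

Integrating the tail in Lemma~\ref{lem:dev} with $t=p\ge1$ gives the upper bound in Theorem~\ref{th:minimax}(i). Taking $x=1$ gives the upper bound in part (ii).

For Theorem~\ref{th:adapt}, let $t=p+\log n$. Condition \eqref{hyp} follows from Lemma~\ref{lem:dev} with $x=5$ when $s<n$, and from \eqref{G1} when $s=n$. The conditions on $r_n$ hold because $nt\le\Phi(n,t)\le n^2\Phi(1,t)$. Lemma~\ref{lem:select} completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:poly}}
The function $\Psi$ is increasing, $\Psi(s)/s^2$ is decreasing, and $\Psi(n)\ge np$. By Lemma~\ref{lem:select}, it suffices to show that for $\theta\in\Theta_s$,
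\begin{equation}\label{goal}
\PP_\theta\big(\|\tilde L_s-L\|^2>C\sigma^2\Psi(s)\big)\le10n^{-5}.
\end{equation}
If $s=n$ or $s\ge\sqrt{np}$, this follows from \eqref{G1}. Assume that $s<\min(n,\sqrt{np})$, rescale so that $\bar\sigma=1$, and write $y^{(j)}=\theta+\xi^{(j)}$. The errors made in Step 1 and in Steps 2--3 are measured by
$$
\Delta_1=\sum_{i\notin J}\theta_i,\qquad\Delta_2=(I_p-\Pi)\sum_{i\in J}(1-w_i)\theta_i .
$$
The next two lemmas bound them in the present setting.

\begin{lemma}\label{lem:screen}
If $s<\sqrt n$, then with probability at least $1-3n^{-5}$ we have $m\le3s^2+5p$ and $\|\Delta_1\|^2\le Cs^2\sqrt{p\ell}$.
\end{lemma}

\begin{lemma}\label{lem:weights}
With probability at least $1-n^{-5}$ we have $\|\Delta_2\|^2\le Cs(h+s)$.
\end{lemma}

By construction,
$$
\tilde L_s-L=(T_\Pi-\Pi L)+(I_p-\Pi)\sum_{i\in J}w_i\xi^{(3)}_i-(I_p-\Pi)\Delta_1-\Delta_2 .
$$
Condition on $y^{(1)}$ and $y^{(2)}$, which fixes $J$, $w$ and $\Pi$. Since $\sum_iw_i^2\le s$, inequality \eqref{G1} shows that the second term has squared norm at most $25sp$ with probability at least $1-n^{-8}$.

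To handle the first term, let $d=\operatorname{rank}\Pi$. We have $\operatorname{tr}M\le25sp$, so $d\le25sp/h$. As $mp\le h^2$, it follows that $md\le25sh$. If $d>\log n$, then $T_\Pi-\Pi L=\Pi\sum_{i\in J}\xi_i^{(3)}-\Pi\Delta_1$, and \eqref{G1} gives
$$
\|T_\Pi-\Pi L\|\le5\sqrt{md}+\|\Delta_1\|\le25\sqrt{sh}+\|\Delta_1\|
$$
with probability at least $1-n^{-8}$. If $d\le\log n$, we apply Lemma~\ref{lem:dev} in dimension $d$ with $t=p$ and $x=5$. It gives $\|T_\Pi-\Pi L\|^2\le C\Phi(s,p)$ with probability at least $1-n^{-5}$.

Hence, outside an event of probability at most $10n^{-5}$, the conclusions of Lemmas~\ref{lem:screen} and~\ref{lem:weights} hold and
\begin{equation}\label{total}
\|\tilde L_s-L\|^2\le C\big\{\|\Delta_1\|^2+s\sqrt{mp}+sp+s^2+\Phi(s,p)\big\}.
\end{equation}

If $s\ge\sqrt n$, then $\Delta_1=0$ and $m=n$. Also $s^2\le s\sqrt{np}$, and $\Phi(s,p)\le sp+s\sqrt{np}$ because $\log(1+x)\le\sqrt x$. So the right side of \eqref{total} is at most $C\Psi(s)$.

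If $s<\sqrt n$, then $\Psi(s)=sp+s^2\sqrt{p\ell}$ and
\begin{equation}\label{ell}
\log2\le\ell\le2\log n\le2p.
\end{equation}
Lemma~\ref{lem:screen} gives $s\sqrt{mp}\le C(s^2\sqrt p+sp)$ and $\|\Delta_1\|^2\le C\Psi(s)$. Furthermore, $\Phi(s,p)\le sp+s^2(\ell+\log p)\le C\Psi(s)$ by \eqref{ell}. This proves \eqref{goal}. \qed

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
We may take $\sigma=1$. Since $|\eta_\tau(a)-a|\le\tau$ for all real $a$,
\begin{equation}\label{bias}
|F(u)-\ip uL|\le s\tau+|W(u)|,\qquad W(u)=\sum_{i\in S}\ip u{\xi_i}+\sum_{i\notin S}\eta_\tau(\ip u{\xi_i}).
\end{equation}
Let $g\sim\mathcal N(0,1)$ and let $\varphi$ be its density. For $a\ge0$ we have $\varphi(a+\tau)\le e^{-\tau^2/2}\varphi(a)$. Thus, for any $\gamma>0$,
\begin{align*}
\E e^{\gamma\eta_\tau(g)}-1&=2\int_0^\infty(\cosh(\gamma a)-1)\varphi(a+\tau)\,da\\
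&\le e^{-\tau^2/2}\big(e^{\gamma^2/2}-1\big)\le\frac{\gamma^2}2e^{(\gamma^2-\tau^2)/2}.
\end{align*}
Choose $\gamma=t/(s\tau)$ and put $q=nt/s^2$. By \eqref{tau}, we have $\gamma^2\le t/s$, and hence $e^{(\gamma^2-\tau^2)/2}\le1/(1+q)$. We also have $n\gamma^2=tq/\tau^2\le tq/(2\log(1+q))$. Therefore
$$
\log\E e^{\gamma W(u)}\le\frac t2+\frac{tq}{4(1+q)\log(1+q)}\le\frac{3t}4 .
$$
The set $U$ is symmetric and $W(-u)=-W(u)$. Markov's inequality, \eqref{net} and $\log9<9/4$ yield
$$
\PP\Big(\max_{u\in U}|W(u)|>(3+x)s\tau\Big)\le9^pe^{-(3+x)t+3t/4}\le e^{-xt}.
$$
Outside this event, \eqref{bias} shows that the criterion in \eqref{est} is at most $(4+x)s\tau$ at $z=L$, and hence also at $z=\hat L_{s,t}$. By \eqref{net}, $\|\hat L_{s,t}-L\|\le4(4+x)s\tau$. It remains to note that $s^2\tau^2\le2\Phi(s,t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Let $\theta\in\Theta_s$, and let $G$ be the event that $\|T_{s'}-L\|\le r_{s'}$ for all $s'\ge s$. The classes are nested, so $\PP_\theta(G^c)\le10n^{-4}$. On $G$ we have $\hat s\le s$, and consequently $\|T_{\hat s}-L\|\le3r_s$. On the whole sample space,
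$$
\|T_{\hat s}-L\|\le2r_n+\|T_n-L\|=2r_n+\sigma\Big\|\sum_{i=1}^n\xi_i\Big\|,
$$
and the right side has fourth moment at most $Cr_n^4$. By the Cauchy--Schwarz inequality, $G^c$ contributes at most $Cr_n^2n^{-2}\le Cr_s^2$ to the risk.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
We omit the superscript $(1)$. By \eqref{G2}, the indices $i\notin S$ enter $J$ independently, each with probability at most $e^{-\ell}\le s^2/n$. So $\E e^{|J\setminus S|}\le e^{2s^2}$. With probability at least $1-n^{-5}$ we therefore have $m\le s+2s^2+5\log n\le3s^2+5p$.

For $i\in S$, put $g_i=\ip{\theta_i}{\xi_i}/\|\theta_i\|$ and $Z_i=(p-\|\xi_i\|^2)_+$. If $i\in S\setminus J$, then by \eqref{ell},
$$
\|\theta_i\|^2+2\|\theta_i\|g_i+\|\xi_i\|^2\le p+5\sqrt{p\ell}.
$$
Using $2\|\theta_i\||g_i|\le\|\theta_i\|^2/2+2g_i^2$, we get
\begin{equation}\label{small}
\|\theta_i\|^2\le10\sqrt{p\ell}+2Z_i+4g_i^2 .
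\end{equation}
We have $\E e^{g_i^2/4}\le2$, and \eqref{G2} implies $\E e^{Z_i^2/(8p)}\le2$. Thus, with probability at least $1-2n^{-5}$,
$$
\sum_{i\in S}g_i^2\le4(s+5\log n),\qquad\sum_{i\in S}Z_i^2\le8p(s+5\log n).
$$
Next, $s+5\log n\le Cs\ell$. Indeed, $\ell\ge(\log n)/2$ if $s\le n^{1/4}$, while $\ell\ge\log2$ and $\log n\le Cs$ otherwise. By \eqref{ell} and the Cauchy--Schwarz inequality, both $\sum_{i\in S}g_i^2$ and $\sum_{i\in S}Z_i$ are then at most $Cs\sqrt{p\ell}$. Summing \eqref{small}, we obtain
$$
\|\Delta_1\|^2\le s\sum_{i\in S\setminus J}\|\theta_i\|^2\le Cs^2\sqrt{p\ell}.
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We condition on $J$, omit the superscript $(2)$, and set $k=|J\setminus S|$. Consider the event on which \eqref{G3} holds for each of the families $(\xi_i)_{i\in J\setminus S}$ and $(\xi_i)_{i\in J\cap S}$, and $\max_i\|\xi_i\|^2\le25p$. Its complement has probability at most $(n+4)e^{-8p}\le n^{-5}$. We work on this event.

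The indicator of $J\cap S$ is admissible in Step 2. Hence, for all unit vectors $u$,
$$
\sum_{i\in J}(1-w_i)\ip u{y_i}^2\le k+10\sqrt{kp}+25p+1.
$$
No index of $J\setminus S$ is removed by the indicator in the definition of $M$, so
$$
\sum_{i\in J\setminus S}(1-w_i)\ip u{y_i}^2\ge k-10\sqrt{kp}-u^\top Mu .
$$
If $\Pi u=0$, then $u^\top Mu\le h$, and subtraction gives $\sum_{i\in J\cap S}(1-w_i)\ip u{y_i}^2\le27h$. Moreover, $\sum_{i\in J\cap S}\ip u{\xi_i}^2\le2s+50p$. For such $u$ we conclude that
$$
\ip u{\Delta_2}^2\le s\sum_{i\in J\cap S}(1-w_i)\ip u{y_i-\xi_i}^2\le s(54h+4s+100p).
$$
Since $\Pi\Delta_2=0$ and $p\le h$, the lemma follows.
\end{proof}

\section{Proofs of the lower bounds}

By scaling, we take $\sigma=1$ throughout this section.

\subsection{Proof of the lower bounds in Theorem~\ref{th:minimax}}
Recall the blocks $B_1,\dots,B_s$ and the number $N$ from \eqref{N}. For $v\in\R^p$, choose one index uniformly and independently in each block. Set $\theta_i=v$ at these indices and $\theta_i=0$ elsewhere, and let $\Q_v$ be the resulting law of $y$. Under this prior, $\theta\in\Theta_s$ and $L=sv$.

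\begin{lemma}\label{lem:mix}
For $t>0$, define $\rho_t>0$ by $\rho_t^2=\log\big(1+N(e^{t/s}-1)\big)$. Then $s^2\rho_t^2\ge\Phi(s,t)/3$. If $\|v\|\le\rho_t$, then every event $A$ satisfies
$$
\Q_v(A)^2\le e^t\,\PP_0(A).
$$
\end{lemma}

\begin{proof}
We have $\rho_t^2\ge t/s$ because $N\ge1$. By \eqref{N}, we also have $\rho_t^2\ge\log(1+Nt/s)\ge\frac12\log(1+nt/s^2)$. These two bounds give the first claim. The likelihood ratio is
$$
\frac{d\Q_v}{d\PP_0}=\prod_{l=1}^s\frac1{|B_l|}\sum_{i\in B_l}e^{\ip v{y_i}-\|v\|^2/2}.
$$
Its second moment under $\PP_0$ equals $\prod_l\{1+(e^{\|v\|^2}-1)/|B_l|\}\le e^t$. The second claim follows from the Cauchy--Schwarz inequality. The argument is unchanged if $A$ also depends on independent auxiliary randomness.
\end{proof}

Let $\hat T$ be any estimator, and let $\nu$ be the uniform distribution on the centered ball of radius $\rho_p$ in $\R^p$. Consider the events
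$$
A_v=\big\{\|\hat T-sv\|\le s\rho_p/(4e)\big\}.
$$
For a fixed value of $\hat T$, the vectors $v$ satisfying this inequality form a ball of radius $\rho_p/(4e)$. By Fubini's theorem, $\int\PP_0(A_v)\,\nu(dv)\le(4e)^{-p}$. Lemma~\ref{lem:mix} and Jensen's inequality now give
$$
\int\Q_v(A_v)\,\nu(dv)\le\big(e^p(4e)^{-p}\big)^{1/2}\le\frac12 .
$$
Consequently,
\begin{equation}\label{low1}
\sup_{\theta\in\Theta_s}\PP_\theta\Big(\|\hat T-L\|^2\ge\frac{\Phi(s,p)}{48e^2}\Big)\ge\frac12,
\end{equation}
which proves part (i).

For part (ii), let $t'=\log(1/(4\delta))\ge\frac12\log(1/\delta)$. Take $v$ of norm $\rho_{t'}$ and $A=\{\|\hat T\|\ge s\rho_{t'}/2\}$. By Lemma~\ref{lem:mix}, either $\PP_0(A)>\delta$ or $\Q_v(A^c)\ge1/2$. In both cases,
$$
\sup_{\theta\in\Theta_s}\PP_\theta\big(\|\hat T-L\|^2\ge\Phi(s,\log(1/\delta))/24\big)>\delta .
$$
Together with \eqref{low1} and the subadditivity of $\Phi(s,\cdot)$, this proves part (ii). \qed

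\subsection{Proofs of Theorem~\ref{th:adaptlow} and of Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{th:adaptlow}]
Write $\bar\Phi=\Phi(s,p+\log n)$. If $p\ge\log n$, then $\bar\Phi\le2\Phi(s,p)$. If $s\le n^{1/4}$, then $\Phi(s,\log n)\le3s^2\log n\le6\Phi(s,p)$, so that $\bar\Phi\le7\Phi(s,p)$. For $c_0$ small enough, both cases contradict Theorem~\ref{th:minimax}(i). Hence $p<\log n$ and $s>n^{1/4}$. In particular, $\bar\Phi\ge\Phi(n^{1/4},1)\ge\sqrt n$.

Let $t=(\log n)/4$. Since $t\ge(p+\log n)/8$, Lemma~\ref{lem:mix} gives $s^2\rho_t^2\ge\bar\Phi/24$. Take $v$ of norm $\rho_t$ and $A=\{\|\hat T\|\ge s\rho_t/2\}$. By Markov's inequality, $\Q_v(A^c)\le96c_0$, which is at most $1/2$ for small $c_0$. Lemma~\ref{lem:mix} then yields $\PP_0(A)\ge n^{-1/4}/4$. Thus $\E_0\|\hat T\|^2\ge s^2\rho_t^2n^{-1/4}/16\ge n^{1/4}/384$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
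The upper bound follows from Theorems~\ref{th:minimax} and~\ref{th:adapt}, since $\Phi(s,t)/t$ decreases in $t$. For the lower bound, fix $\hat T$. If it violates the hypothesis of Theorem~\ref{th:adaptlow} at $s=n$, then its ratio at $s=n$ is at least $c_0(1+(\log n)/p)$, because $\psi_n^*\le np$. Otherwise $p<\log n$, so that $\psi_1^*\le C\log n$. Its ratio at $s=1$ is then at least $cn^{1/4}/\log n$, which exceeds a constant multiple of $1+\log n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lowdeg}}
Here $\E$ denotes expectation over both the prior and the noise. The theorem is deduced from the following lemma.

\begin{lemma}\label{lem:corr}
If $f$ is a polynomial of degree at most $D$ with $\E f(y)^2=1$, then $|\E[v_1f(y)]|\le1/8$.
\end{lemma}

Let $k$ be the number of non-empty blocks, so that $L=\lambda kv$. The variable $k$ is binomial with parameters $(s,1/2)$ and is independent of $v$. Thus $\E(kv_1)^2=(s^2+s)/8$ and $\E[(k-s/2)^2v_1^2]=s/8$. By Lemma~\ref{lem:corr}, the $L^2$ projection of $kv_1$ on the polynomials of degree at most $D$ in $y$ has norm at most $s/16+\sqrt{s/8}$. Every such polynomial $f$ therefore satisfies
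$$
\E(f(y)-kv_1)^2\ge\frac{s^2+s}8-\Big(\frac s{16}+\sqrt{\frac s8}\Big)^2\ge\frac{s^2}{16}.
$$
By symmetry the same holds for each coordinate of $v$. Multiplying by $\lambda^2$ and summing over the coordinates proves the theorem. \qed

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
We use the duality method of Sohn and Wein \cite{SW}. We construct a random variable $R$ of small norm that has the same inner products as $v_1$ with all polynomials of degree at most $D$. Our $R$ adapts their certificate for the planted submatrix model to the prior $\pi_\lambda$.

For a $p\times n$ array $\alpha$ of non-negative integers, we use the multi-index notation $|\alpha|$, $\alpha!$, $\theta^\alpha$. Let $H_\alpha$ be the corresponding product of monic Hermite polynomials. Recall that $\E[H_\alpha(\xi)H_\beta(\xi)]=\alpha!\,\one\{\alpha=\beta\}$ and
\begin{equation}\label{hermite}
H_\alpha(\theta+\xi)=\sum_{\beta\le\alpha}\binom\alpha\beta\theta^{\alpha-\beta}H_\beta(\xi).
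\end{equation}
In particular, $\E[v_1H_\alpha(y)]=\mu_\alpha$, where $\mu_\alpha=\E[v_1\theta^\alpha]$.

We view $\alpha$ as a bipartite multigraph between rows and blocks: the entry $\alpha_{ai}$ contributes that many edges between row $a$ and the block containing $i$. Let $V(\alpha)$ be its set of non-isolated vertices. Let $\mathcal C$ be the set of arrays $\beta$ with $|\beta|\le D$ such that $V(\beta)$ contains row $1$ and the graph on $V(\beta)$ is connected. Let $E_\beta$ be the event that $v_a=0$ for all rows $a\in V(\beta)$ and that all blocks in $V(\beta)$ are empty. It has probability $2^{-|V(\beta)|}$. Define
$$
R=\sum_{\beta\in\mathcal C}\frac{\mu_\beta}{\beta!}\,2^{|V(\beta)|}\,\one_{E_\beta}\,H_\beta(\xi).
$$

\emph{Inner products.} Let $|\alpha|\le D$. By \eqref{hermite},
$$
\E[RH_\alpha(y)]=\sum_{\beta\in\mathcal C,\ \beta\le\alpha}\mu_\beta\binom\alpha\beta\E[\theta^{\alpha-\beta}\mid E_\beta].
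$$
If row $1$ is not in $V(\alpha)$, the sum is empty, and $\mu_\alpha=0$ because $\E v_1=0$. Suppose that row $1$ is in $V(\alpha)$. On $E_\beta$, the monomial $\theta^{\alpha-\beta}$ vanishes as soon as $V(\alpha-\beta)$ meets $V(\beta)$. So the only term that can be non-zero is the one where $\beta$ is the connected component of row $1$ in $\alpha$. For this $\beta$ we have $\binom\alpha\beta=1$. As distinct vertices carry independent variables, the term equals $\mu_\beta\E\theta^{\alpha-\beta}=\mu_\alpha$.

Thus $\E[Rf(y)]=\E[v_1f(y)]$ for all $f$ of degree at most $D$, and it suffices to show that $\E R^2\le1/64$.

\emph{Norm.} By orthogonality of the $H_\beta(\xi)$,
\begin{equation}\label{norm}
\E R^2=\sum_{\beta\in\mathcal C}2^{|V(\beta)|}\mu_\beta^2/\beta!\,.
\end{equation}
We have $\mu_\beta=0$ unless row $1$ has odd degree, all other rows have even degree, and $\beta$ uses exactly one column in each block of $V(\beta)$. In that case,
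$$
\mu_\beta=\lambda^{|\beta|}\,2^{-|V(\beta)|}\prod_{B\in V(\beta)}|B|^{-1},
$$
where the product is over blocks.

Let $\Sigma_j$ be the part of \eqref{norm} that comes from arrays touching exactly $j$ blocks, $1\le j\le\min(D,s)$, and put $q=nj/s^2$. The sum of $\prod_B|B|^{-2}$ over all choices of $j$ blocks and of one column in each is at most $\binom sjN^{-j}\le(2e/q)^j$.

Fix such a choice. If $\beta$ touches $r$ rows, connectedness forces $|\beta|\ge r+j-1$. For any $z\ge1$ we may therefore bound $\lambda^{2|\beta|}/\beta!$ by $z^{|\beta|-r-j+1}\lambda^{2|\beta|}/\beta!$. We then sum over all arrays supported on the $j$ chosen columns that satisfy the parity conditions. This sum factorizes over rows, and the rows $\beta_a$ of degree $d$ satisfy $\sum1/\beta_a!=j^d/d!$. With $x=\lambda^2jz$, we obtain
\begin{equation}\label{Sj}
\Sigma_j\le\Big(\frac{2e}{qz}\Big)^j\,\sinh(x)\,\Big(1+\frac{\cosh x-1}z\Big)^{p-1}.
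\end{equation}

Set $K=1000$, $z=K(1+q)/q$ and $\Lambda=1+\log(1+q)$. Since $j\le D$, we have $\ell_D\le j^{-1}\log(1+q)$, and hence $\ell_Djz\le K\Lambda$. By the choice of $\lambda$, we have $\lambda^2\le\ell_D/(2K)$ and $p\lambda^4\le\ell_D/(4K^2)$. It follows that
\begin{equation}\label{x}
x\le\Lambda/2,\qquad pKx^2/z=Kp\lambda^4j^2z\le j\Lambda/4 .
\end{equation}
We also have
$$
1+\frac{\cosh x-1}z\le e^{Kx^2/z}.
$$
Indeed, if $q<1$, then $x\le1$ and $\cosh x-1\le x^2$. If $q\ge1$, then $z\le2K$ and the left side is at most $\cosh x\le e^{x^2/2}$. Inserting this bound and \eqref{x} in \eqref{Sj}, we find
$$
\Sigma_j\le\Big(\frac{2e}{K(1+q)}\Big)^je^{\Lambda/2+j\Lambda/4}\le\Big(\frac{2e^{1+\Lambda}}{K(1+q)}\Big)^j=\Big(\frac{2e^2}{K}\Big)^j .
$$
As $2e^2/K<1/65$, the sum over $j\ge1$ is less than $1/64$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:clique}}
We turn bits into Gaussian variables by the device of \cite{MW,BBH}. Let $b=2\sqrt{\log(np)}$ and $\mu=1/(4b)$. Let $f_1$ be the density of $\mathcal N(\mu,1)$ conditioned on $(-\infty,\mu+b]$. The mass removed by this conditioning is at most $(np)^{-2}\le1/9$. So $f_1/\varphi\le\frac98e^{\mu b+\mu^2/2}\le2$, and $f_0=2\varphi-f_1$ is a density. Both $f_0$ and $f_1$ can be sampled by rejection from $\varphi$, with two trials on average.

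Replace each entry $\epsilon\in\{0,1\}$ of the observed matrix by an independent draw from $f_\epsilon$. Under the null hypothesis the result has law $\PP_0$. Under the alternative, given the planted submatrix, its law is within total variation distance $ks(np)^{-2}\le1/3$ of $\PP_\theta$, where $\theta$ equals $\mu$ on that submatrix and $0$ elsewhere. Here $\theta\in\Theta_s$ and
$$
\|L(\theta)\|^2=\mu^2s^2k=\frac{s^2k}{64\log(np)}.
$$
Reject the null hypothesis when $\|\hat T\|\ge\mu s\sqrt k/2$. By Markov's inequality, this rule errs with probability at most $256/3072=1/12$ under each of $\PP_0$ and $\PP_\theta$. The two errors of the test add up to at most $1/12+1/12+1/3=1/2$. \qed

\end{document}
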